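\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Od}{\Omega^\delta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Smirnov's observable for arbitrary boundary conditions and the scaling limits of Ising interfaces}
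\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local scaling limits of the critical Ising interface that starts between a plus arc and a minus arc of a simply connected domain, with no assumption on the boundary conditions elsewhere. These may consist of any number of plus, minus and free arcs of any sizes, or of arbitrary real boundary fields depending on the mesh. The limits are SLE(3) processes with drift. They are in bijection with the probability measures $\nu$ on the remaining boundary arc for which $\int(s-z)^{-2}\nu(ds)$ is the square of a holomorphic function in the half-plane. This extends Izyurov's theorem on a fixed finite number of arcs. As an application, we prove convergence of the interface in a near-critical boundary magnetic field.
\end{abstract}

Schramm's SLE \cite{Sch} describes an interface of a critical planar lattice model through the driving function of its Loewner chain. For the simplest boundary conditions, this function is a multiple of Brownian motion. Other boundary conditions add a drift, and it is natural to ask which drifts a given model can produce.

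For the critical Ising model, the convergence of fermionic observables \cite{Smi,CS2} implies that the interface with Dobrushin boundary conditions tends to SLE$_3$ \cite{CDHKS}. Hongler and Kyt\"ol\"a \cite{HK} treated $+/-/$free boundary conditions. Izyurov \cite[Theorem 3.1]{Izy1} allowed any fixed finite collection of plus, minus and free arcs with distinct limiting endpoints; this is the closest result to ours. Further work concerns multiply connected domains \cite{Izy2,FWY}, explorations of a free boundary \cite{BDH}, connection probabilities \cite{PW,Liu}, correlation functions \cite{CHI} and a bulk magnetic field \cite{Pap}. In all these papers the boundary conditions change at a bounded number of points.

In this paper we remove that restriction. We keep a plus arc and a minus arc next to the starting point of the interface. Every edge of the remaining boundary arc $J$ carries its own real magnetic field, and nothing is assumed about the sizes of these fields, their signs, or their dependence on the mesh. No regularity of the boundary is required. Map the domain to $\H$ so that $J$ becomes a compact interval, put
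$$
S_\mu(z):=\int\frac{\mu(ds)}{(s-z)^2},
$$
and let $\cN(J)$ be the set of probability measures $\nu$ on $J$ such that all zeros of $S_\nu$ in $\H$ have even order. Our result (Theorem \ref{thm: main}) says that the driving functions always have subsequential limits, and that each limit solves
$$
dW_t=\sqrt3\,dB_t+3\,\frac{\int(s-W_t)^{-3}\nu_t(ds)}{\int(s-W_t)^{-2}\nu_t(ds)}\,dt
$$
for a unique $\nu=\nu_0\in\cN(J)$. Here $\nu_t$ is determined by $\nu$ and the hull at time $t$ through a linear boundary value problem. Conversely, every $\nu\in\cN(J)$ occurs, and plus and minus arcs suffice to produce it. A point mass gives chordal SLE$_3$, and the uniform measure gives the dipolar SLE$_3$ of \cite{HK}. We also identify $\nu$ for a boundary field of order $\delta^{1/2}$, which interpolates between free and fixed boundary conditions.

The mode of convergence is that of \cite{Izy1}: driving functions converge up to the hitting time of any cross-cut separating the starting point from $J$. We make no claim about the curve after it reaches $J$.

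We use Smirnov's primitive $H=\Im\int F^2$ of the observable $F$, as developed in \cite{CS2,Izy1}. The new difficulty is that there is no boundary condition on $J$ that could be passed to the limit. Two inequalities survive nevertheless: $H$ has non-negative boundary values, and it cannot be positive around a boundary point where it vanishes on the lattice. Applying them to linear combinations of observables, we show that the limit of one observable determines the boundary value problem for all the others.

The paper is organized as follows. Section \ref{sec: obs} contains the definition of the observable and the two inequalities. In Section \ref{sec: sub}, we construct the boundary value problem associated with $\nu$, show that every $\nu$ occurs, and prove convergence in subdomains. In Section \ref{sec: int}, we pass to interfaces by the martingale method of \cite{LSW,Zhan,Izy1}. Section \ref{sec: explicit} treats particular boundary conditions. Two auxiliary estimates are proved in the Appendix.

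\section{Convergence of the observable}
\label{sec: obs}

A \emph{discrete domain} $\Od$ is a simply connected domain which is the interior of a finite union of closed faces of $\delta\Z^2$. A vertex where the boundary touches itself is counted twice. Two faces are \emph{neighbors}, $u\sim u'$, if they share an inner edge. A \emph{boundary face} is a face that has a boundary edge. The exterior of $\Od$ is denoted by $o$ and carries the spin $+1$.

\emph{Boundary conditions} are real numbers $h_e$ attached to the boundary edges. Put $h_e=\beta:=\frac12\log(1+\sqrt2)$ on the inner edges, and let $\sigma_e$ be the product of the spins on the two sides of $e$. The Ising model on the faces of $\Od$ is given by
$$
\P(\sigma)=Z^{-1}\exp\Big[\sum_eh_e\sigma_e\Big].
$$
The values $h_e=\beta,-\beta,0$ give plus, minus and free boundary conditions.

We write the observable in the form of Kadanoff and Ceva \cite{KC}; see \cite{CCK} for the equivalence with Smirnov's definition. Fix a boundary vertex $p$. A \emph{corner} is a pair $q=(v,u)$ of a vertex and an incident face. For a simple lattice path $\ell$ from $p$ to $v$, put
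\begin{equation}\label{eq: def}
D_\ell:=\prod_{e\in\ell}e^{-2h_e\sigma_e},\qquad X_p(q):=\E[\sigma_uD_\ell],\qquad A_p(v):=\E[D_\ell]>0 .
\end{equation}
Flipping the spins between two paths shows that $A_p$ does not depend on $\ell$, and that $X_p$ depends on it only through a sign. Let $e=(v_1v_2)$ separate $u$ from $u'$, where possibly $u'=o$. Compute $Y_j=X_p(v_j,u)$ and $Y_j'=X_p(v_j,u')$ using $\ell$ for $v_1$ and $\ell\cup e$ for $v_2$. With $t_e:=\tanh h_e$, the identity $1-e^{-2h_e\sigma_e}=t_e\sigma_e(1+e^{-2h_e\sigma_e})$ gives
\begin{equation}\label{eq: prop}
Y_1'-Y_2'=t_e(Y_1+Y_2),\qquad Y_1-Y_2=t_e(Y_1'+Y_2').
\end{equation}
Put $\eta_q:=(i(u-v)/|u-v|)^{-1/2}$. The two-valued functions $X_p$ and $\eta$ branch in the same way, so the \emph{observable}
$$
F_p(q):=(\sqrt2\delta)^{-1/2}\eta_qX_p(q)
$$
is defined up to a global sign. On an inner edge $t_e=\sqrt2-1$, and (\ref{eq: prop}) says that $F_p$ is \emph{s-holomorphic}: its values at the four adjacent corners are the projections of one number $F_p(e)$ onto the lines $\eta_q\R$.

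Given a boundary arc, continue $\eta$ along the corners at its vertices, and write $Y(q):=(\sqrt2\delta)^{1/2}F(q)/\eta_q$. We call an s-holomorphic function $F$ a \emph{solution} near this arc if it comes with a real function $A$ on the boundary vertices such that
\begin{equation}\label{eq: bc}
A(v_1)-A(v_2)=t_e(Y_1+Y_2),\qquad Y_1-Y_2=t_e(A(v_1)+A(v_2))
\end{equation}
for every edge $e=(v_1v_2)$ of the arc, oriented counterclockwise. Solutions form a real linear space. Taking $\ell$ along the boundary in (\ref{eq: prop}), we see that $F_p$ satisfies (\ref{eq: bc}) with $A=A_p$ on one side of $p$ and with $A=-A_p$ on the other. Note that $A_p(p)=1$.

The equations (\ref{eq: bc}) are invariant under $(t_e,A)\mapsto(-t_e,-A)$. On an arc where $|h|=\beta$, we may therefore assume that $h=\beta$, at the cost of a sign change of $A$ at each sign change of $h$. After this reduction, a vertex inside such an arc is called a \emph{pole vertex} of $F_p$ if $A$ changes sign there, and \emph{regular} otherwise. In particular, $p$ is regular if $h$ changes sign at $p$.

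Define a function $H$ on vertices and faces by
$$
H(v)-H(u)=\sqrt2\delta|F(v,u)|^2,\qquad H(v)=A(v)^2\ \text{ on the boundary},\qquad H(o)=0.
$$
This is consistent, since (\ref{eq: prop}) implies $Y_1^2-Y_2^2=Y_1'^2-Y_2'^2$. We will use the following known facts.

\begin{itemize}
\item[(F1)] $H$ is superharmonic at non-boundary faces and subharmonic at inner vertices. It is also subharmonic at regular boundary vertices, if the missing neighbors are given the value $0$ and the conductance $2(\sqrt2-1)$. These statements are local; see \cite[Section 3]{CS2} and \cite[Lemma 1.5]{Izy1}.
\item[(F2)] If $H\ge0$ in a disc of radius $d\ge C\delta$ inside $\Od$, then in the concentric disc of radius $d/2$ the values of $H$ are comparable and $|F|^2\le CH/d$. If $H$ is locally bounded as $\delta\to0$, then $F$ has holomorphic subsequential limits, and the increments of $H$ converge to those of $\Im\int F^2dz$; see \cite[Proposition 3.11, Theorem 3.12]{CS2}.
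\item[(F3)] A simple random walk started at distance $d$ from $\partial\Od$ travels distance $r$ before reaching the boundary with probability at most $C((d+\delta)/r)^\alpha$, where $0<\alpha<1$ \cite{CS1}. After a conformal map to the disc, normalized at an interior point, a walk started sufficiently close to the circle reaches the boundary nearby with probability close to one, uniformly in $\delta$ \cite[Section 5]{LSW}.
\end{itemize}

From now on, the domains $\Od$ are uniformly bounded and converge to $\Omega$ in the Carath\'eodory sense, and conformal maps $\varphi^\delta:\Od\to\H$ converge to $\varphi:\Omega\to\H$. We identify vertices and faces with their images in $\overline\H$. The spherical diameters of the images of faces tend to zero uniformly. We write $F\to f$ if the values of $F$ on edges tend to $(\varphi')^{1/2}f\circ\varphi$ locally uniformly in $\Omega$.

The first lemma is a quantitative minimum principle that holds for all real $h_e$. A qualitative one for ferromagnetic couplings on general planar graphs can be found in \cite{Che}. Put
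$$
\rho(u):=\max_{u'\sim u}\big(H(u)-H(u')\big).
$$

\begin{lemma}\label{lem: descent}
Let $u$ be a face. If it is a boundary face, assume that $H(u)\le0$. Then, with absolute constants $c,C>0$:
\begin{itemize}
\item[(i)] $\rho(u)\ge0$, and if $\rho(u)=0$, then $F$ vanishes at the corners of $u$ and $H(u')=H(u)$ for all $u'\sim u$;
\item[(ii)] if $u$ is a boundary face, then $\rho(u)\ge c|H(u)|$;
\item[(iii)] $|H(u')-H(u)|\le C\rho(u)$ for all $u'\sim u$, unless $u$ has exactly two neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_4$ and $Y_5=-Y_1$ be the values of $Y$ continued around $u$. By (\ref{eq: prop}), across an edge with $|h_e|=\beta$ we have
$$
H(u')-H(u)=d(Y_j,Y_{j+1}),\qquad d(y,y'):=2\sqrt2\,yy'-y^2-y'^2 .
$$
Call a pair $(y,y')$ \emph{good} if $yy'>0$ or $y=y'=0$. A pair with $d\ge0$ is good. The pair on a boundary edge is also good: $H(u)\le0$ gives $|A(v_j)|\le|Y_j|$, so $|Y_1-Y_2|\le|t_e|(|Y_1|+|Y_2|)$ with $|t_e|<1$. Since $Y_5=-Y_1$, all four pairs can be good only if all $Y_j$ vanish. This proves (i).

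The same observation and compactness show that for $1\le r\le4$,
\begin{equation}\label{eq: chain}
y_0y_r\le0\quad\Longrightarrow\quad\min_{j<r}d(y_j,y_{j+1})\le-c\max_{j\le r}y_j^2 .
\end{equation}
If the inner edges of $u$ are consecutive, (\ref{eq: chain}) applies to them. This gives (iii), and also (ii), because $Y_j^2\ge|H(u)|$ at boundary vertices. Otherwise $u$ has two opposite inner edges. Then (\ref{eq: chain}) with $r=1$ applies to one of them and gives (ii).
\end{proof}

\begin{lemma}\label{lem: decay}
Let $F^\delta$ be solutions in $B(x,r)$, $x\in\R$, with $H^\delta\ge-M$. For every $\epsilon>0$ there is $y>0$ such that, for small $\delta$, one has $H^\delta\ge-\epsilon$ on the faces in $B(x,r/2)\cap\{\Im z<y\}$.
\end{lemma}

\begin{proof}
Put $N=\max(-H^\delta,0)$. Consider the chain that makes a simple random walk step from each non-boundary face. At a boundary face, it is killed with probability $c/(1+c)$, and otherwise moves to a neighbor with the largest $N$. By (F1) and Lemma \ref{lem: descent}(ii), the value of $N$ along the chain, set to zero after killing, is a submartingale. Thus $N(u)$ is at most $M$ times the probability of leaving $B(x,r)$ alive.

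Fix $n$ and apply (F3) $n$ times. For small $y$ and $\delta$, the probability of leaving $B(x,r)$ before $n$ visits to boundary faces is at most $1/n$. Hence $N(u)\le M(1/n+(1+c)^{-n})$.
\end{proof}

The next lemma replaces the normal derivative argument of \cite[Remark 6.3]{CS2}.

\begin{lemma}\label{lem: sign}
In the setting of Lemma \ref{lem: decay}, suppose that $H^\delta$ converges locally uniformly to a function $\cH>0$ in $B(x,r)\cap\H$. Then, for small $\delta$, the function $A^\delta$ does not vanish in $B(x,r/20)$.
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $\max(-H,0)$ over the faces in $B(x,r/2)$. By Lemma \ref{lem: decay}, $m\to0$. Suppose that $A(v)=0$ for some $v\in B(x,r/20)$, along a sequence $\delta\to0$. A face incident to $v$ has $H\le0$. Since $\cH>0$, Lemma \ref{lem: descent}(i) provides a face $u_0\in B(x,r/10)$ with $H(u_0)\le0<\rho(u_0)$.

Let $\Gamma$ be the path from $u_0$ that always moves to a neighbor with the smallest $H$. By Lemma \ref{lem: descent}(i), $H$ decreases strictly along $\Gamma$. So $m>0$, and $\Gamma$ leaves $B(x,r/2)$. Until then it stays at height $o(1)$, because $\cH>0$. Hence it crosses the half-disc $B(x',r/6)\cap\H$ from side to side, where $x'$ is one of the points $x\pm3r/10$.

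The sum of $\rho$ over the faces of $\Gamma$ in this half-disc is at most $m$. If such a face has exactly two neighbors, they are its predecessor and successor on $\Gamma$. Therefore Lemma \ref{lem: descent}(iii) gives
\begin{equation}\label{eq: flux}
\sum_{u\in\Gamma\cap B(x',r/6)}\ \sum_{u'\sim u}|H(u')-H(u)|\le Cm .
\end{equation}

Let $V$ be the set of faces that can be joined to $x'+ir/20$ by a path of faces in $B(x',r/6)$ avoiding $\Gamma$. As $\Gamma$ separates this point from $\R$ within the half-disc, $V$ contains no boundary face. The function $\Lambda:=H+2m$ is therefore superharmonic on $V$. It satisfies $\Lambda\ge m$ in the half-disc, and $\Lambda\le2m$ on $\Gamma$.

We now apply Moser's logarithmic estimate. Take a smooth $\chi$ supported in $B(x',r/8)$ and equal to $1$ on $B(x',r/10)$. Let $\psi_u$ be the average of $\chi\circ\varphi^\delta$ over the face $u$. By the Poincar\'e inequality on pairs of faces and the conformal invariance of the Dirichlet integral, $\sum_{u\sim u'}(\psi_u-\psi_{u'})^2\le C$. For $u\sim u'$, put $\kappa=\log(\Lambda(u')/\Lambda(u))$ and note that
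$$
\psi_u^2(e^\kappa-1)+\psi_{u'}^2(e^{-\kappa}-1)=(\psi_ue^{\kappa/2}-\psi_{u'}e^{-\kappa/2})^2-(\psi_u-\psi_{u'})^2 .
$$
Sum this over the pairs with at least one face in $V$. On the left, each $u\in V$ contributes $\psi_u^2\Delta\Lambda(u)/\Lambda(u)\le0$, and $\Gamma$ contributes at most $C$ by (\ref{eq: flux}). So the sum of $\kappa^2$ over those pairs with $\psi_u=\psi_{u'}=1$ is bounded.

Put $L=\log^+(\Lambda/2m)$ on $V$ and $L=0$ elsewhere. We have shown that $L$ has bounded Dirichlet sum in $B(x',r/11)$. It vanishes on the boundary faces and tends to infinity near $x'+ir/20$. Extend $L$ to inner vertices by averaging, to boundary vertices by zero, and linearly to the four triangles of each face. The extension vanishes on $\R$ and has bounded Dirichlet integral in $B(x',r/12)\cap\H$. It is therefore bounded in $L^2$ there, a contradiction.
\end{proof}

A compact set $\Sigma\subset\R$ is a \emph{singular set} for a sequence of observables $F_p$ if, outside any neighborhood of $\Sigma$, all boundary vertices are regular for small $\delta$. We \emph{normalize} $F_p$ by a positive factor so that $H=1$ at the face containing a fixed point of $\Omega$.

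\begin{proposition}\label{prop: compact}
For any boundary conditions, the function $H$ of $F_p$ is positive. Any sequence of normalized observables with singular set $\Sigma$ has a subsequence along which $F_p\to f$, where $f^2=S_\mu$ for a finite measure $\mu\ge0$, $\mu\neq0$, on $\Sigma$.

Moreover, let $x\in\R\setminus\Sigma$, and let $z\in\Omega$ have $\varphi(z)$ close to $x$. Join $z$ to the nearest point of $\partial\Od$ by a segment. For small $\delta$, the corners $q$ and the boundary vertices $v$ of the faces along this segment satisfy
\begin{equation}\label{eq: segment}
\sum_q\delta|F_p(q)|^2+\sum_vA(v)^2\le C\,\dist(z,\partial\Omega)^\alpha .
\end{equation}
\end{proposition}

Given Lemma \ref{lem: descent}, the proof follows \cite{CS2,Izy1}; see the Appendix. Note that $f$ is real and non-zero on $\R\setminus\Sigma$, extends by reflection, and vanishes at infinity. We now state the two inequalities in the form in which they will be used.

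\begin{lemma}\label{lem: comb}
Let $F_1,F_2$ be convergent sequences of normalized observables whose domains coincide near a compact interval $I$. Let $f_j$ and $\Sigma_j$ be their limits and singular sets, all written in the coordinate $\varphi$ of the first domain, and let the endpoints of $I$ lie outside $\Sigma_1\cup\Sigma_2$. Suppose that real numbers $\alpha_j^\delta$ tend to $\alpha_j$, and that $F=\alpha_1^\delta F_1+\alpha_2^\delta F_2$ is a solution near $I$. Then, near $I$,
\begin{equation}\label{eq: rep}
(\alpha_1f_1+\alpha_2f_2)^2=E+S_\mu,
\end{equation}
where $\mu\ge0$ is a finite measure on $I\cap(\Sigma_1\cup\Sigma_2)$, and $E$ is holomorphic near $I$ and real on $I$. If the function $A$ of $F$ vanishes at vertices $v^\delta$ tending to an interior point $x$ of $I$, then
\begin{equation}\label{eq: key}
E(x)+\int\frac{\mu(ds)}{(s-x)^2}\le0 .
\end{equation}
In particular, $\mu$ then has no atom at $x$.
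\end{lemma}

\begin{proof}
Enclose $I$ by a cross-cut made of two segments as in (\ref{eq: segment}) and a fixed path in the bulk. By (\ref{eq: segment}), the function $H$ of $F$ is $O(\dist(z,\partial\Omega)^\alpha)$ on each such segment. Hence $H$ is bounded on the cross-cut, and converges to a harmonic function $\cH=\Im\int(\alpha_1f_1+\alpha_2f_2)^2$ that vanishes on $\R\setminus(\Sigma_1\cup\Sigma_2)$ near $I$. By Lemma \ref{lem: descent}(i), $H$ is bounded below inside the cross-cut. By Lemma \ref{lem: decay}, $\liminf\cH\ge0$ on $I$. The Herglotz representation and reflection now give (\ref{eq: rep}), together with
$$
\frac{\cH(z)}{\Im z}=E(x)+o(1)+\int\frac{\mu(ds)}{|s-z|^2},\qquad z\to x .
$$
If (\ref{eq: key}) fails, then $\cH>0$ near $x$ by Fatou's lemma. This contradicts Lemma \ref{lem: sign}.
\end{proof}

\begin{corollary}\label{cor: poles}
(i) Let $F_1,F_2$ be convergent sequences of normalized observables whose domains coincide near $x\notin\Sigma_1\cup\Sigma_2$, and let $v^\delta\to x$. After the reduction to $h=\beta$, one has $A_2(v^\delta)/A_1(v^\delta)\to f_2(x)/f_1(x)$.

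(ii) In Proposition \ref{prop: compact}, suppose that all boundary vertices in a neighborhood of $x$ are regular, except for one pole vertex tending to $x$. Then $f(z)=R/(z-x)+O(z-x)$ with a real $R\ne0$.
\end{corollary}

\begin{proof}
For (i), choose unit vectors $(\alpha_1^\delta,\alpha_2^\delta)$ so that $A(v^\delta)=0$. For any of their limit points, (\ref{eq: key}) reads $(\alpha_1f_1(x)+\alpha_2f_2(x))^2\le0$, and the claim follows.

In (ii), the expansion follows from $f^2=S_\mu$ if $\mu$ has an atom at $x$. Otherwise $f$ is analytic and non-zero at $x$. Compare $F_p$ with an observable for $h\equiv\beta$ whose source is far from $x$. By (i), the ratio of their functions $A$ has the same sign at two points on opposite sides of $x$. This contradicts the presence of a single pole vertex between them.
\end{proof}

Convergence of ratios at rough boundaries, as in (i), was obtained by other means in \cite{HK,CHI}.

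\section{Observables in subdomains}
\label{sec: sub}

We now fix the setting of the main theorem. A boundary arc $J^\delta$ tends to a non-degenerate compact interval $J\subset\R$, and a boundary vertex $a^\delta$ tends to $a\in\R\setminus J$. We have $h^\delta=\beta$ on one of the two arcs joining $a^\delta$ to $J^\delta$, and $h^\delta=-\beta$ on the other. \emph{On $J^\delta$, the numbers $h_e^\delta$ are arbitrary.}

For $\nu\in\cN(J)$, let $f_\nu$ be the square root of $S_\nu$ in $\widehat\C\setminus J$ with $f_\nu\sim1/z$ at infinity. We say that the sequence $(\Od,h^\delta)$ \emph{has type $\nu$} if suitable real multiples of $F_a$ tend to $f_\nu$. The vertex $a^\delta$ is regular for $F_a$. So, by Proposition \ref{prop: compact}, \emph{every sequence has a subsequence that has a type}.

\begin{rem}
The type can be read off from partition functions. By (\ref{eq: def}), $A_a(v)$ is the factor by which $Z$ changes when the $+/-$ point moves from $a^\delta$ to $v$. By Corollary \ref{cor: poles}(i), its ratio to the same factor for Dobrushin boundary conditions with second marked point $b\in J$ tends to $(x-b)f_\nu(x)/((a-b)f_\nu(a))$ as $v\to x$, for $x$ near $a$.
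\end{rem}

\begin{proposition}\label{prop: dense}
For given $(\Od,a^\delta,J^\delta)$ and any $\nu\in\cN(J)$, there are boundary conditions with $|h^\delta|\equiv\beta$ that have type $\nu$.
\end{proposition}

\begin{proof}
First let $\nu$ consist of finitely many atoms $x_j$. On $\R$, the function $f_\nu$ changes sign exactly at the atoms. Since $f_\nu\sim1/z$, their number is odd. We may thus let $h^\delta$ change sign on $J^\delta$ exactly at vertices tending to the $x_j$. By Corollary \ref{cor: poles}(ii), the type $\nu'$ of any subsequence has the same atoms, and $f_\nu-f_{\nu'}=r_j/(z-x_j)+O(z-x_j)$ with real $r_j$. Hence $(f_\nu-f_{\nu'})^2=\sum r_j^2/(z-x_j)^2$. This function is $O(z^{-4})$ at infinity, so all $r_j$ vanish and $\nu'=\nu$.

By a diagonal argument, it remains to show that finitely supported measures are dense in $\cN(J)$. This is a variant of Carath\'eodory's approximation by Blaschke products. Let $\theta:\D\to\widehat\C\setminus J$ be the conformal map with $\theta(0)=\infty$ that takes the upper half-disc $\D^+$ to $\H$. Put
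$$
\Psi(\xi):=\int\frac{\nu(ds)}{s-\theta(\xi)} .
$$
Then $\Psi(0)=0$ and $\Im\Psi>0$ in $\D^+$. Also $\Psi'=P_0^2$, where $P_0$ is holomorphic in $\D$, and real and non-zero on $(-1,1)$.

Fix $r<r'<1$ and the arc $T=\{e^{i\tau}:1-r\le\tau\le\pi-(1-r)\}$. Extend $P_0$ from $r'\overline\D$ continuously to $[ir',i]\cup T$, so that it vanishes on $T$ and $\int_0^iP_0^2=-i$. The last condition can be met by adding a complex multiple of a bump function on $[ir',i]$. Extend $P_0$ to the mirror image by symmetry. The resulting compact set has connected complement. By Mergelyan's theorem, there is a real polynomial $P$ such that $Q:=\int_0^\xi P^2$ is as close as we wish to $\Psi$ on $r'\overline\D$ and to $-i$ on $T$. In particular, we may assume that $\Im Q>0$ on $r\D^+$ and $\Im Q<0$ on $T$.

Let $U\subset\H$ be the component of $\{\Im Q>0\}$ containing $r\D^+$. It is simply connected by the minimum principle, and $Q:U\to\H$ is proper. The union of $U$, its mirror image and $(-r,r)$ is a simply connected domain. Let $\chi$ map $\D$ conformally onto it, with $\chi(0)=0<\chi'(0)$. Then $Q\circ\chi\circ\theta^{-1}$ is a proper self-map of $\H$, is holomorphic off $J$, and vanishes at infinity. So it equals $\sum m_j/(x_j-z)$ with $m_j>0$ and $x_j\in J$. Its critical points have even order, because $Q'=P^2$.

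The domain $\chi(\D)$ contains $r\D$ and avoids $T$ and its mirror image. By the kernel theorem, $\chi$ tends to the identity as $r\to1$. Thus $Q\circ\chi\to\Psi$, and $\sum m_j\delta_{x_j}\to\nu$. It remains to divide by the total mass.
\end{proof}

We next define the boundary condition encoded by $\nu$. Consider functions $g$ that are holomorphic in a neighborhood of $J$ with $J$ removed, and real on the real line. We write $g\in L_\nu$ if there is a bounded $\nu$-measurable function $\omega:I\to\R$, on a compact interval $I$ containing $J$ in its interior, such that:
\begin{itemize}
\item[(L1)] $f_\nu g-S_{\omega\nu}$ extends holomorphically to a neighborhood of $I$;
\item[(L2)] $\displaystyle\sup_{x\in I}\int_{s\neq x}\frac{(\omega(s)-\omega(x))^2}{(s-x)^2}\,\nu(ds)<\infty$;
\item[(L3)] $g(x+iy)-\omega(x)f_\nu(x+iy)$ is bounded for $x\in I$ and small $y>0$, and for each $x\in I$ its real part tends to $0$ as $y\to0$.
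\end{itemize}
Clearly, $L_\nu$ is a real linear space containing $f_\nu$.

Call $g$ \emph{positive} if $g^2-S_\mu$ extends holomorphically across $J$ for some finite measure $\mu\ge0$ on $J$. For a conformal map $\psi$ that is real and increasing on $\R$, put $\psi^*g:=(\psi')^{1/2}g\circ\psi$. This operation preserves positivity, since $\psi'(s)\psi'(z)(\psi(s)-\psi(z))^{-2}-(s-z)^{-2}$ is holomorphic.

Fix a cross-cut $\zeta$ of $\H$ separating $a$ from $J$ and $\infty$. Let $\cK_\zeta$ be the Carath\'eodory compact set of hulls contained in the closed region cut off by $\zeta$. For $K\in\cK_\zeta$, let $g_K:\H\setminus K\to\H$ be the conformal map with $g_K(z)=z+o(1)$ at infinity, and put $J_K=g_K(J)$. Denote by $V_K$ the space of functions $f$ that are holomorphic in $\widehat\C\setminus J_K$, are real on the real line, and satisfy $f(\infty)=0$ and $g_K^*f\in L_\nu$.

\begin{lemma}\label{lem: unique}
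Every element of $L_\nu$ is positive. If $f\in V_K$ and $f=O(z^{-2})$ at infinity, then $f=0$. In particular, $\dim V_K\le1$.
\end{lemma}

\begin{proof}
Let $g\in L_\nu$. At the point $z=x+iy$ we have
$$
g^2-S_{\omega^2\nu}=(g-\omega(x)f_\nu)^2-S_{(\omega-\omega(x))^2\nu}+2\omega(x)(f_\nu g-S_{\omega\nu}).
$$
By (L3), (L2) and (L1) respectively, the three terms on the right are bounded, and their imaginary parts tend to zero as $y\to0$. So the left-hand side extends across $J$ by reflection, and $g$ is positive.

For $f\in V_K$, Liouville's theorem now gives $f^2=S_\mu$ with $\mu\ge0$. The mass of $\mu$ equals $\lim_{z\to\infty}z^2f(z)^2$, which proves the second claim.
\end{proof}

Fix $b\in\R\setminus J$ outside the closed region cut off by $\zeta$, and boundary vertices $b^\delta\to b$. Consider discrete domains $\tilde\Omega^\delta\subset\Od$ such that the hulls $K^\delta=\H\setminus\varphi^\delta(\tilde\Omega^\delta)$ belong to $\cK_\zeta$ and tend to $K$. Let $\tilde a^\delta$ be a boundary vertex of $\tilde\Omega^\delta$ cut off by $\zeta$, with $g_{K^\delta}(\tilde a^\delta)\to w$. We keep the boundary conditions on $J^\delta$ and move the $+/-$ point to $\tilde a^\delta$. The observables in $\tilde\Omega^\delta$ are denoted by $\tilde F_p$, and their limits are written in the coordinate $g_K\circ\varphi$. The signs of $F_b$ and $\tilde F_b$ are fixed by the same choice of $\eta$ at $b^\delta$.

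\begin{theorem}\label{thm: sub}
Suppose that $(\Od,h^\delta)$ has type $\nu$.

(i) The space $V_K$ contains a unique function $f_K\sim1/z$, and suitable multiples of $\tilde F_{\tilde a}$ tend to $f_K$. Moreover, $f_K^2=S_{\nu_K}$ for some $\nu_K\in\cN(J_K)$.

(ii) There are constants $M_\delta$, independent of the subdomains, such that $\tilde F_b/M_\delta\to k_{K,w}$. Here $k=k_{K,w}$ is the unique function that is holomorphic in $\widehat\C\setminus(J_K\cup\{w,g_K(b)\})$, is real on the real line, vanishes at infinity, and satisfies $g_K^*k\in L_\nu$ and
\begin{gather}
k(z)=\frac{R}{z-w}+O(z-w),\qquad k(z)=\frac{g_K'(b)^{1/2}}{z-g_K(b)}+O(z-g_K(b)),\label{eq: poles}\\
R=-g_K'(b)^{1/2}\,\frac{f_K(g_K(b))}{f_K(w)} .\label{eq: R}
\end{gather}
\end{theorem}

\begin{proof}
Pass to a subsequence along which the normalized $\tilde F_{\tilde a}$, or $\tilde F_b$, converges, and let $g$ be the pull-back of the limit by $g_K$. The main step is to prove that $g\in L_\nu$.

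Take a compact interval $I$ close to $J$ and containing $J$ in its interior. Apply Lemma \ref{lem: comb}, on a slightly larger interval, to the linear combinations of our observable with the multiple of $F_a$ that tends to $f_\nu$. We get
$$
f_\nu g=E_1+S_{\mu_1},\qquad g^2=E_2+S_{\mu_2},
$$
where $\mu_2-2c\mu_1+c^2\nu\ge0$ for all real $c$. It follows that $\mu_1=\omega_0\nu$ and $\mu_2=\omega_0^2\nu+\mu_0$, with $\omega_0\in L^2(\nu)$ and $\mu_0\ge0$.

Let $A$ and $\tilde A$ be the boundary functions of the two rescaled observables; recall that $A$ does not vanish. The ratio $\tilde A(v^\delta)/A(v^\delta)$ cannot tend to infinity along any subsequence with $v^\delta\to x\in I$, since (\ref{eq: key}) would then give $\int(s-x)^{-2}\nu(ds)\le0$. Hence the limit points of such ratios are bounded uniformly in $x$. For each $x\in I$, let $\omega(x)$ be one of them. Then (\ref{eq: key}) yields
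\begin{equation}\label{eq: point}
E_2(x)-2\omega(x)E_1(x)+\int\frac{\mu_x(ds)}{(s-x)^2}\le0,\qquad\mu_x:=(\omega_0-\omega(x))^2\nu+\mu_0 .
\end{equation}
Thus the integral in (\ref{eq: point}) is bounded uniformly in $x\in I$, and $\mu_x([x-\epsilon,x+\epsilon])\le C\epsilon^2$.

Covering $J$ by $O(1/\epsilon)$ such intervals shows that $\mu_0=0$. For $\nu$-almost every $x$ we have $\liminf\epsilon^{-1}\nu([x-\epsilon,x+\epsilon])>0$. At such $x$, the $\nu$-average of $(\omega_0-\omega(x))^2$ over $[x-\epsilon,x+\epsilon]$ tends to zero. By the Lebesgue differentiation theorem, $\omega=\omega_0$ $\nu$-almost everywhere. This proves (L1) and (L2). Finally,
$$
(g-\omega(x)f_\nu)^2=E_2-2\omega(x)E_1+S_{\mu_x}.
$$
At $x+iy$, this expression is uniformly bounded. As $y\to0$, it tends to the left-hand side of (\ref{eq: point}), which is non-positive. This proves (L3), so $g\in L_\nu$.

Part (i) now follows from Proposition \ref{prop: compact} and Lemma \ref{lem: unique}.

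We turn to (ii). The difference of two functions with the stated properties lies in $V_K$ and vanishes at $w$. Since $f_K(w)\ne0$, it is zero. Next, let $k$ be a subsequential limit of the normalized $\tilde F_b$. By Corollary \ref{cor: poles}(ii), it has simple poles without constant terms at $w$ and $g_K(b)$. By polarization of Lemma \ref{lem: unique}, the integral of $kf_K$ around $J_K$ vanishes. As $kf_K=O(z^{-2})$, the two residues of $kf_K$ sum to zero. So $k$ is a non-zero multiple of a function satisfying (\ref{eq: poles}) and (\ref{eq: R}). Applying this to $\tilde\Omega^\delta=\Od$, we can choose $M_\delta$ so that $F_b/M_\delta\to k_{\emptyset,a}$.

It remains to compare the normalizations. Since $A_b(b^\delta)=\tilde A_b(b^\delta)=1$, the difference $\tilde F_b-F_b$ is a solution in a full neighborhood of $b$, and its function $A$ vanishes at $b^\delta$. Divide it by the larger of the two normalizing constants and pass to a subsequence. By Lemma \ref{lem: comb}, the limit has no pole at $b$. Each of the two normalized limits does have a pole there. So the normalizing constants are comparable, and in the coordinate $\varphi$ the limits of $\tilde F_b/M_\delta$ and $F_b/M_\delta$ have the same residue at $b$, namely $1$. This is the normalization in (\ref{eq: poles}).
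\end{proof}

After enlarging $\zeta$ slightly, any hull $K\in\cK_\zeta$ with a marked prime end cut off by $\zeta$ can be approximated as above: remove the faces that meet $K$. By Proposition \ref{prop: dense}, the functions $f_K$ and $k_{K,w}$ therefore exist for every $\nu\in\cN(J)$. Since Theorem \ref{thm: sub} holds for all approximations, a diagonal argument shows that they are continuous in $(K,w)$ and that the convergence is uniform over the subdomains. We also need a Lipschitz bound, which is proved in the Appendix.

\begin{lemma}\label{lem: lip}
Let $U$ be a small neighborhood of $J$ in $\C$. If $K_1,K_2\in\cK_\zeta$ and $s:=\sup_U|g_{K_1}-g_{K_2}|$ is small enough, then $|f_{K_1}-f_{K_2}|\le Cs$ outside $g_{K_1}(U)$, with $C=C(J,U,\zeta)$.
\end{lemma}

\section{Convergence of interfaces}
\label{sec: int}

Let $\gamma^\delta$ be the interface starting at $a^\delta$; to fix ideas, it turns left whenever it has a choice. We push it slightly off the boundary and off its double points, so that it becomes a simple curve. Its image in $\H$ generates a Loewner chain
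$$
\partial_tg_t(z)=\frac{2}{g_t(z)-W_t^\delta},\qquad g_0(z)=z .
$$

Fix $\nu\in\cN(J)$. For a continuous driving function $W$ with hulls $K_t$, put $f_t:=f_{K_t}$, $\nu_t:=\nu_{K_t}$ and
$$
\mathcal D_t(W):=3\,\frac{f_t'(W_t)}{f_t(W_t)}=3\,\frac{\int(s-W_t)^{-3}\nu_t(ds)}{\int(s-W_t)^{-2}\nu_t(ds)} .
$$
While $K_t\in\cK_\zeta$, the numbers $|f_t(W_t)|$ and $\dist(W_t,J_{K_t})$ stay in a compact subset of $(0,\infty)$. Near $J$ and $b$, the maps $g_t$ are Lipschitz in $t$, and in $W$ for the uniform norm, by Loewner's equation and Gronwall's lemma. By Lemma \ref{lem: lip}, $\mathcal D_t$ is a bounded Lipschitz functional of $W|_{[0,t]}$. Hence the equation
\begin{equation}\label{eq: sde}
dW_t=\sqrt3\,dB_t+\mathcal D_t(W)\,dt,\qquad W_0=a,
\end{equation}
has a unique strong solution up to the time $T_\zeta$ at which its hull reaches $\zeta$. Let $T_\zeta^\delta$ be the corresponding time for $\gamma^\delta$.

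\begin{theorem}\label{thm: main}
Let the boundary conditions on $J^\delta$ be arbitrary, and let $\zeta$ be any cross-cut separating $a$ from $J$ and $\infty$.
\begin{itemize}
\item[(i)] Every sequence $\delta\to0$ has a subsequence along which $(\Od,h^\delta)$ has some type $\nu\in\cN(J)$.
\item[(ii)] If $(\Od,h^\delta)$ has type $\nu$, then $W^\delta$ and the solution $W$ of (\ref{eq: sde}) can be coupled so that $\sup_{[0,T^\delta_\zeta\wedge T_\zeta]}|W_t^\delta-W_t|\to0$ in probability.
\item[(iii)] Distinct measures $\nu$ give distinct laws of $W|_{[0,T_\zeta]}$. Thus the interfaces converge if and only if $(\Od,h^\delta)$ has a type.
\item[(iv)] Every $\nu\in\cN(J)$ is attained in the given domains by boundary conditions consisting of plus and minus arcs.
\end{itemize}
\end{theorem}

\begin{rem}
The boundedness of $J$ is only a choice of coordinates. A cross-cut separating $a$ from $J$ also separates it from a slightly larger arc, and a point of that arc outside $J$ can be sent to infinity.
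\end{rem}

Assume that $(\Od,h^\delta)$ has type $\nu$. Let $\cF_n$ be the filtration generated by the steps of $\gamma^\delta$, and let $N$ be the step at which it reaches $\zeta$. We apply Section \ref{sec: sub} with a slightly larger cross-cut $\zeta_1$. In the next two lemmas, $n_1\le n_2\le N$ are stopping times, $\tau_1\le\tau_2$ are the corresponding Loewner times, and $k_t:=k_{K_t,W^\delta_t}$.

\begin{lemma}\label{lem: mart}
For $z$ in a fixed closed disc in $\H$ outside $\zeta_1$,
$$
\E\big[g_{\tau_2}^*k_{\tau_2}(z)-g_{\tau_1}^*k_{\tau_1}(z)\,\big|\,\cF_{n_1}\big]\longrightarrow0
$$
as $\delta\to0$, uniformly in $z$, in the stopping times and in the initial part of the curve.
\end{lemma}

\begin{proof}
Remove the faces inspected during the first $n$ steps, and let $\Od(n)$ be the remaining component adjacent to $J^\delta$. Given $\cF_n$, the spins in $\Od(n)$ follow the Ising model with the original fields on $J^\delta$ and with plus and minus on two arcs meeting at one vertex; cf.\ \cite[Section 2.2]{Izy2}. In (\ref{eq: def}), take $p=b^\delta$ and a path $\ell$ outside $\zeta_1$. The observable $X_b$ of $\Od(n)$ then equals $\E[\sigma_uD_\ell\,|\,\cF_n]$, and so it is a martingale.

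The marked domain $\Od(n)$ differs from the slit domain with its tip only behind cross-cuts of length $O(\delta)$. The two therefore have the same Carath\'eodory limits. The claim follows from optional stopping and the uniform convergence in Theorem \ref{thm: sub}(ii).
\end{proof}

\begin{lemma}\label{lem: incr}
Suppose that $\tau_2-\tau_1\le2\epsilon^2$ and $|W^\delta_t-W^\delta_{\tau_1}|\le2\epsilon$ on $[\tau_1,\tau_2]$. Put $s=\tau_2-\tau_1$ and $\Delta=W^\delta_{\tau_2}-W^\delta_{\tau_1}$. For small $\epsilon$ and $\delta<\delta_0(\epsilon)$,
$$
\E[\Delta-\mathcal D_{\tau_1}(W^\delta)s\,|\,\cF_{n_1}]=O(\epsilon^3),\qquad\E[\Delta^2-3s\,|\,\cF_{n_1}]=O(\epsilon^3).
$$
\end{lemma}

\begin{proof}
Translate so that $W_{\tau_1}^\delta=0$, and put $\psi=g_{\tau_2}\circ g_{\tau_1}^{-1}$. Each $k_t^2$ has the form $S_\mu$, and by compactness the masses of these measures are bounded. Fix $r>0$ such that the singularities of $k_t$ other than $W_t^\delta$ always lie at distance at least $4r$ from $W_t^\delta$. By (\ref{eq: poles}),
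$$
k_{\tau_2}(\xi)=\frac{R_{\tau_2}}{\xi-\Delta}+k^\circ(\xi),\qquad k^\circ(\Delta)=0,
$$
where $k^\circ$ is holomorphic and uniformly bounded for $|\xi|\le2r$. In particular, $k^\circ(0)=O(\epsilon)$.

The function $\E[\psi^*k_{\tau_2}\,|\,\cF_{n_1}]-k_{\tau_1}$ is holomorphic and locally uniformly bounded off $J_{K_{\tau_1}}\cup\{g_{\tau_1}(b)\}\cup\overline{B(0,r/2)}$. By Lemma \ref{lem: mart}, it tends to zero on a disc of fixed size. By normality, it tends to zero on the circle $|z|=r$. Hence the integrals
$$
I_j:=\frac1{2\pi i}\oint_{|z|=r}z^j\,\psi^*k_{\tau_2}(z)\,dz=\frac1{2\pi i}\oint_{|\xi|=r}(\psi^{-1})^j\big((\psi^{-1})'\big)^{1/2}k_{\tau_2}\,d\xi,\qquad j=1,2,
$$
have conditional expectations $o(1)$, because the same integrals of $k_{\tau_1}$ vanish. For $r/2\le|\xi|\le2r$, Loewner's equation gives $\psi^{-1}(\xi)=\xi-2s/\xi+O(\epsilon^3)$. Up to $O(\epsilon^3)$, the factor in front of $k_{\tau_2}$ is thus $\xi-s/\xi$ for $j=1$ and $\xi^2-3s$ for $j=2$. Therefore
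$$
I_1=R_{\tau_2}\Delta+O(\epsilon^3),\qquad I_2=R_{\tau_2}(\Delta^2-3s)+O(\epsilon^3).
$$
By (\ref{eq: R}) and Lemma \ref{lem: lip}, $|R_{\tau_1}|$ is bounded below and
$$
R_{\tau_2}=R_{\tau_1}\big(1-\tfrac13\mathcal D_{\tau_1}\Delta+O(\epsilon^2)\big).
$$
Now $I_2$ gives the second estimate. From $I_1$ we get $\E[\Delta-\frac13\mathcal D_{\tau_1}\Delta^2\,|\,\cF_{n_1}]=O(\epsilon^3)$, which implies the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Parts (i) and (iv) follow from Propositions \ref{prop: compact} and \ref{prop: dense}.

For (ii), we conclude as in \cite[Section 3]{Izy1}. The increments of $t$ and $W^\delta$ over one lattice step tend to zero uniformly. Cut the curve each time $t$ has increased by $\epsilon^2$ or $W^\delta$ has moved by $\epsilon$, and at the step $N$. Put
$$
\widetilde B_t:=W^\delta_t-W^\delta_0-\int_0^t\mathcal D_{t'}(W^\delta)\,dt'.
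$$
The drift varies by $O(\epsilon)$ between consecutive cuts. By Lemma \ref{lem: incr}, an increment of $\widetilde B$ between cuts has conditional mean $O(\epsilon^3)$. Its conditional second moment is three times the expected time increment, up to $O(\epsilon^3)$. The Skorokhod embedding argument of \cite[Section 3.3]{LSW} then couples $\widetilde B$ with a Brownian motion so that $\sup_{t\le T^\delta_\zeta}|\widetilde B_t-\sqrt3B_t|\to0$ in probability, as $\delta\to0$ and then $\epsilon\to0$. Let $W$ solve (\ref{eq: sde}) with this $B$. For $t\le T_\zeta^\delta\wedge T_\zeta$,
$$
|W_t^\delta-W_t|\le|W_0^\delta-a|+|\widetilde B_t-\sqrt3B_t|+C\int_0^t\sup_{[0,t']}|W^\delta-W|\,dt',
$$
and Gronwall's lemma gives (ii).

For (iii), choose $r>0$ so that the hull cannot reach $\zeta$ while $t\le r^2$ and $|W-a|\le r$. If $\nu$ and $\nu'$ give the same law, their drifts agree almost surely during this time. By Girsanov's theorem, the law of the stopped process has full support. The drifts are continuous functionals, so they agree on all such paths. Evaluate them on the linear path that reaches $x\in(a-r,a+r)$ at time $t$, and let $t\to0$. By Lemma \ref{lem: lip}, we obtain $f_\nu'(x)/f_\nu(x)=f_{\nu'}'(x)/f_{\nu'}(x)$. Hence $f_\nu=f_{\nu'}$ and $\nu=\nu'$. The last assertion of (iii) now follows from (i) and (ii).
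\end{proof}

\section{Explicit boundary conditions}
\label{sec: explicit}

For $\nu=\delta_b$ we have $f_\nu=1/(z-b)$, and (\ref{eq: sde}) describes SLE$_3$ aimed at $b$. The uniform measure on $[b_1,b_2]$ has $f_\nu=((z-b_1)(z-b_2))^{-1/2}$ and corresponds to one free arc. For any fixed finite collection of arcs, comparing the drifts as in the proof of (iii) shows that $1/f_\nu$ is proportional to the residue $R$ of \cite{Izy1}, viewed as a function of the starting point. The set $\cN(J)$ is much larger than this family. For example, it contains every $\nu$ for which $\int(s-z)^{-1}\nu(ds)$ is univalent in $\H$.

We now identify the type for a near-critical boundary field. Suppose that $\Od$ and $\Omega$ coincide with the upper half-plane in a fixed neighborhood of a segment $[b_1,b_2]$, and that $J=\varphi([b_1,b_2])$. On this segment, let
$$
h_e^\delta=\delta^{1/2}\lambda(e),
$$
where $\lambda$ is a continuous real function of arbitrary sign. Let $\epsilon_j=\pm1$ be the sign of the fixed arc adjacent to $b_j$, and put $c_0=(2+2\sqrt2)^{1/2}$.

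\begin{proposition}\label{prop: field}
This sequence has a type $\nu$, so its interfaces converge to the process (\ref{eq: sde}). Up to a real factor, $f_\nu$ is the only function $f$ with the following properties. It is holomorphic off $J$, real on $\R\setminus J$, and bounded by $C/\dist(z,J)$. The boundary distribution of $G:=(\varphi')^{1/2}f\circ\varphi$ on $(b_1,b_2)$ is locally square integrable. For some absolutely continuous function $A$ on $[b_1,b_2]$,
\begin{gather}
\Re G=c_0\lambda A,\qquad A'=c_0\lambda\,\Im G\qquad\text{on }(b_1,b_2),\label{eq: robin}\\
A(b_j)=\epsilon_j\lim_{x\to b_j,\ x\notin[b_1,b_2]}\sqrt{\pi|x-b_j|}\,G(x),\qquad j=1,2.\label{eq: ends}
\end{gather}
\end{proposition}

For constant $\lambda$, the equations (\ref{eq: robin}) give the boundary condition known from field theory \cite{GZ,CZ}.

\begin{proof}
We work in the coordinates of $\Omega$, along a subsequence on which the normalized $F=F_a$ tends to $G$ and $H$ tends to $\cH$. Number the rows of faces above the flat boundary by $j\ge1$. Sums over rows are taken over a slightly enlarged segment, with $j\delta\le y_0$ for a small fixed $y_0$.

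\emph{Passage to the limit.} A walk started at height $2y_0$ enters row $j$ at any given face with probability at least $c\delta$. By (F1), $\sum_{\text{row }j}\delta H\le C$. Next, $H(v)\le CH(u)$ for incident $v$ and $u$. This follows from (\ref{eq: chain}) and $H\ge0$, except at a face above $[b_1,b_2]$ whose boundary edge has $Y_1Y_2<0$. There it follows from $|Y_j|\le|t_e|\,|A(v_1)+A(v_2)|$ and $t_e\to0$. Using (F2), we obtain
\begin{equation}\label{eq: rows}
\sum\delta A^2\le C,\qquad\sum_{\text{row }j}\delta|F|\le C(j\delta)^{-1/2}.
\end{equation}
Choose the sign of $F$ so that $A>0$ when $\eta=e^{-3\pi i/8}$ and $e^{-5\pi i/8}$ at the two corners of each boundary edge $e$. Define $F(e)$ by its projections at these corners, so that
\begin{equation}\label{eq: flat}
Y_1-Y_2=2(\sqrt2\delta)^{1/2}\sin\tfrac\pi8\ \Re F(e),\qquad Y_1+Y_2=-2(\sqrt2\delta)^{1/2}\cos\tfrac\pi8\ \Im F(e).
\end{equation}
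Sum the discrete Cauchy--Riemann equations around the faces against a test function. By (\ref{eq: rows}), $F$ is uniformly integrable up to the boundary. So its boundary values converge to those of $G$ as distributions. In particular, by (\ref{eq: bc}), $\epsilon_jG\ge0$ on the fixed arc next to $b_j$.

Take a smooth $\chi\ge0$ supported in $(b_1,b_2)$, and put $m_j=\sum_{\text{row }j}\delta\chi H$. In row $0$, use the values $H(u)+d(Y_1,Y_2)$, where $u$ is the face above. Then $H$ is superharmonic in row $1$ too, and $m_{j+1}-2m_j+m_{j-1}\le C\delta^2$ for $j\ge1$. Since $0\le m_j\le C$ for $j\geq 1$, the slopes $s_j=(m_{j+1}-m_j)/\delta$ satisfy $-C\le s_j\le s_0+C$ for $0\le j\delta\le y_0/2$. Moreover,
$$
2s_0=(\sqrt2+1)\sum_e\chi\,(Y_1-Y_2)^2-(\sqrt2-1)\sum_e\chi\,(Y_1+Y_2)^2 .
$$
The first sum is bounded by (\ref{eq: bc}) and (\ref{eq: rows}). Hence the second sum and all the slopes are bounded.

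Thus $F$ is bounded in $L^2_{\rm loc}(b_1,b_2)$, and by (\ref{eq: bc}) so is the discrete derivative of $A$. Along a subsequence, $A$ converges locally uniformly to a non-negative function in $L^2(b_1,b_2)$. Now (\ref{eq: bc}) and (\ref{eq: flat}) give (\ref{eq: robin}), because $c_0=2^{5/4}\cos\frac\pi8=(2^{1/4}\sin\frac\pi8)^{-1}$. Since $m_1\to\int\chi A^2$ and the slopes are bounded, $\cH$ has boundary values $A^2$ on $(b_1,b_2)$.

\emph{The endpoints.} Consider any $f$ with the stated analyticity, reality and growth that satisfies (\ref{eq: robin}) with $A\in L^2$. Put $Q=((z-b_1)(z-b_2))^{1/2}$. Near the segment, $QG$ is the Cauchy integral of $c_0|Q|\lambda A$ plus a holomorphic function; singularities of the latter at $b_j$ are excluded by the growth bound. So $QG$ belongs locally to the Hardy class $\mathrm H^2$, and (\ref{eq: robin}) shows that $A$ grows at most logarithmically. Consequently $QG\in\mathrm H^p$ for all $p<\infty$, and $A$ is absolutely continuous on $[b_1,b_2]$.

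Near $b_j$, the function $((QG)(z)-(QG)(b_j))/(z-b_j)$ is then in $\mathrm H^{3/2}$. Hence $G^2-r_j/(z-b_j)\in\mathrm H^1$ for a real $r_j$ with $|r_j|=\lim|x-b_j|G(x)^2$. It follows that $\Im\int G^2$ is bounded near the segment. Its boundary values jump up by $\pi|r_1|$ at $b_1$ and down by $\pi|r_2|$ at $b_2$. In between, they are absolutely continuous with derivative $2\,\Re G\,\Im G=(A^2)'$.

For our subsequential limit, these boundary values equal $A^2$ on the segment and $0$ outside it. So $A(b_j)^2=\pi|r_j|$, and the signs found above give (\ref{eq: ends}). Conversely, for any solution of (\ref{eq: robin}) and (\ref{eq: ends}), the boundary values of $\Im\int G^2$ are $A^2\mathbf 1_{[b_1,b_2]}\ge0$. Thus $f^2=S_\mu$ with $\mu\ge0$. As in Lemma \ref{lem: unique}, the solutions form a space of dimension at most one. All subsequences therefore have the same type.
\end{proof}

\section{Appendix}

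\begin{proof}[Proof of Proposition \ref{prop: compact}]
Suppose that the minimum of $H$ over the faces is non-positive. By Lemma \ref{lem: descent}(i), $F_p$ then vanishes at all corners, and $H$ is a non-positive constant. This contradicts $A_p>0$. So $H>0$, and (F2) gives subsequential limits $f$ and $\cH=\Im\int f^2>0$.

Let $x\in(\R\cup\{\infty\})\setminus\Sigma$, and let $B$ be a small spherical disc around $x$ such that $3B$ avoids $\Sigma$. In $2B$, all edges have $|h_e|=\beta$. Applying (\ref{eq: chain}) to the four edges of a face $u$, and using $H\ge0$, we get $H(v)\le CH(u)$ for each vertex $v$ of $u$.

Suppose that $H(v)=M$ at a vertex $v\in B$. By subharmonicity, there is a path from $v$ to $\partial(2B)$ on which $H\ge M$. With probability bounded below, the walk on faces started at the normalization point reaches a face incident to this path no later than it reaches a boundary face. Superharmonicity then gives $1\ge cM$. This is the Harnack argument of \cite[Appendix]{Izy1}.

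Thus $H$ is bounded in $B$. By (F1) and (F3), $\cH$ vanishes on the boundary near $x$, and the Herglotz representation gives $f^2=S_\mu$. The same facts give $H\le C(d+\delta)^\alpha$ in $\frac12B$, where $d$ is the Euclidean distance to $\partial\Od$. By (F2), or directly by the definition of $H$ when $d=O(\delta)$, we have $|F_p|^2\le C(d+\delta)^{\alpha-1}$ along the segment. Summation yields (\ref{eq: segment}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: lip}]
Let $\Gamma$ be the image under $g_{K_1}$ of a fixed smooth contour around $J$ in $U$. Let $\Pi$ be the Cauchy projection onto functions that are holomorphic outside $\Gamma$ and vanish at infinity. It is bounded in $L^2(\Gamma)$, uniformly in $K_1$. We write $\|\cdot\|$ for the norm of this space.

Put $\psi=g_{K_2}\circ g_{K_1}^{-1}$ and $g=f_{K_1}-\psi^*f_{K_2}$. By Lemma \ref{lem: unique}, $g$ is positive, so $\Pi(g^2)=S_\mu$ with $\mu\ge0$. On $\Gamma$ we have $g=g_0+g_1$, where $g_0=f_{K_1}-f_{K_2}$ and $|g_1|\le Cs$. Hence
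$$
g_0^2+\Pi(2g_0g_1+g_1^2)=S_\mu .
$$
Since $g_0^2=O(z^{-4})$, comparing the coefficients of $z^{-2}$ at infinity bounds the mass of $\mu$ by $C(s\|g_0\|+s^2)$. The displayed identity then gives
$$
\|g_0\|^2\le C\|g_0^2\|\le C(s\|g_0\|+s^2).
$$
Therefore $\|g_0\|\le Cs$, and Cauchy's formula completes the proof.
\end{proof}

\end{document}
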